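\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\mathbf}
\newcommand{\mc}{\mathcal}
\providecommand{\qed}{\hfill\ensuremath{\Box}}

\begin{document}

\title{Gel'fand-Pinsker Coding Suffices For a State-Dependent MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a state-dependent multiaccess channel with two encoders. One holds a common message, an individual message and the whole state sequence; the other holds the common message and the past states. Zaidi, Piantanida and Shamai determined the capacity region and achieved it in two ways, by noisy network coding and by Wyner-Ziv binning with backward decoding. We give a short and self-contained proof of their discrete memoryless capacity theorem. It rests on one substitution: the description of the state in the current block and the second encoder's input in the \emph{next} block are treated as a single auxiliary variable. The two inequalities that define the region then become those of a point-to-point Gel'fand-Pinsker code with two layers, and each block is one use of that code. There is no compression or binning rate to eliminate, and there are only two kinds of wrong codewords to count. The same argument shows that Wyner-Ziv binning is optimal with forward decoding, and that the state descriptions can be decoded without an additional constraint or larger auxiliary alphabets.
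\end{abstract}

\section{Introduction}\label{secI}

Past values of a memoryless state do not raise the capacity of a single-user channel, but they can enlarge the capacity region of a multiple access channel (MAC). In \cite{LS10}, Lapidoth and Steinberg show this with a block Markov scheme that forwards a Wyner-Ziv description \cite{WZ76} of the previous block's state. In \cite{LSY10}, Li, Simeone and Yener use noisy network coding \cite{LKEC11} for a similar purpose. In \cite{SSV08}, Somekh-Baruch, Shamai and Verd\'u solve the MAC in which one encoder knows both messages and all the states, while the other knows only the common message. In \cite{ZPS11}, Zaidi, Piantanida and Shamai reveal the past states to the second encoder and obtain inner and outer bounds. In \cite{ZPS12}, with full proofs in \cite{ZPS13}, they find the capacity region of this model. Their first scheme repeats the messages in every block and decodes all blocks at once, over all sequences of compression indices. Their second bins the compression indices, decodes backward in four steps per block, and ends with a Fourier-Motzkin elimination.

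In this paper, we derive their capacity theorem \cite[Theorem~1]{ZPS12} from one lemma about point-to-point Gel'fand-Pinsker coding \cite{GP80}. The lemma involves neither blocks nor causality, and we prove it from the law of large numbers and a union bound. The MAC enters only through the substitution \eqref{Substitution} below, which moves the second encoder's input by one block. We also prove the converse and the cardinality bounds, so that no result of \cite{ZPS12,ZPS13} is assumed. The whole proof is in Section~\ref{secIII_A}. Sections~\ref{secIII_B} and~\ref{secIII_C} recover the conclusions of \cite{ZPS12} on Wyner-Ziv binning and unique decoding.

Several ingredients are borrowed. Kramer and Hou \cite{KH11} and Zhong, Al Haija and Vu \cite{ZHV11} decode an unbinned description from two consecutive blocks of a relay channel; see \cite{HK13} for networks. Our decoder uses the same window. In the relay setting, decoding the description adds a constraint that must then be shown redundant. None arises here, because the description lies in the lower layer of the code that carries the messages. Selecting codewords by exponential marks is the finite case of the Poisson functional representation of Li and El Gamal \cite{LE18}. It is applied to Gel'fand-Pinsker coding there and by Li and Anantharam \cite{LA21}, and to networks by Liu and Li \cite{LL24}; our lemma is a two-layer result of this kind. The converse is a sum-identity argument, as in \cite{GP80,ZPS13}, written in the telescoping form of Kramer \cite{K11}. We claim no novelty for these tools. The contribution is the reduction.

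\section{System Model and Definitions}\label{secII}

The channel is memoryless with transition law $W_{Y|X_1,X_2,S}$, and the states $S_1,S_2,\ldots$ are i.i.d.\ with law $Q_S$. The common message $W_c$ and the individual message $W_1$ are uniform on $\{1,\ldots,M_c\}$ and $\{1,\ldots,M_1\}$. They are independent of each other and of the states.

\begin{definition}\label{Definition__Code}
An $(M_c,M_1,n,\epsilon)$ code consists of deterministic encoders
\begin{align*}
X_1^n&=\phi_1(W_c,W_1,S^n),\\
X_{2,i}&=\phi_{2,i}(W_c,S^{i-1}),\qquad i=1,\ldots,n,
\end{align*}
and a decoder $\psi$ with $\Pr\{\psi(Y^n)\neq(W_c,W_1)\}\leq\epsilon$.
\end{definition}

We call a nonnegative pair $(R_c,R_1)$ achievable when codes with $M_c\geq 2^{nR_c}$ and $M_1\geq 2^{nR_1}$ exist for arbitrarily small $\epsilon$. The achievable pairs and their limits form the capacity region.

Logarithms are in base $2$. Boldface letters denote vectors of length $n$, and $P^n$ is the $n$-fold product of a law or conditional law $P$. Conditional laws on null events are chosen arbitrarily.

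\section{Discrete Memoryless Case}\label{secIII}

All channel alphabets are taken to be finite. Remark~\ref{Remark__Countable} extends the proof to countable $\mc Y$.

\subsection{Capacity Region}\label{secIII_A}

Denote by $\mc P$ the set of tuples $(S,U,V,X_1,X_2,Y)$, with $U$ and $V$ finite-valued, whose law has the form
\begin{equation*}
Q_S\,P_{X_2}\,P_{U,V,X_1|S,X_2}\,W_{Y|X_1,X_2,S}.
\end{equation*}
For a member of $\mc P$, put
\begin{align*}
I_1&=I(U;Y|V,X_2)-I(U;S|V,X_2),\\
I_\Sigma&=I(U,V,X_2;Y)-I(U,V,X_2;S),\\
I_c&=I_\Sigma-I_1=I(V,X_2;Y)-I(V,X_2;S).
\end{align*}
The region $\mc C$ consists of the nonnegative pairs that satisfy
\begin{equation}\label{Region}
R_1\leq I_1,\qquad R_c+R_1\leq I_\Sigma
\end{equation}
for some member of $\mc P$.

We first bound the auxiliary alphabets, which lets us take limits in the converse. Write $m=|\mc S||\mc X_1||\mc X_2|$.

\begin{proposition}\label{Proposition__Alphabets}
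Every member of $\mc P$ can be replaced by one that has the same $I_c$, no smaller $I_1$, and
\begin{equation}\label{Alphabets}
|\mc V|\leq m+1,\qquad |\mc U|\leq m.
\end{equation}
\end{proposition}

\textbf{Proof:} Fix the law of the other variables given $V$, and vary $P_V$ subject to the $m$ linear equations that preserve $P_{S,X_1,X_2}$. We stay in $\mc P$, and $H(Y)-H(S)$ does not change, so $I_c$ and $I_1$ are affine in $P_V$. Add one equation to preserve $I_c$. Then $I_1$ is maximized at a vertex of the resulting polytope, and a vertex has at most $m+1$ nonzero entries.

Next, fix the law of the other variables given $(U,V)$. For each $v$, vary $P_{U|V=v}$ subject to the $m$ equations that preserve $P_{S,X_1,X_2|V=v}$. Now $I_c$ is constant and $I_1$ is affine, so some maximizer has at most $m$ nonzero entries. Relabeling these values of $U$ separately for each $v$ changes neither quantity. \qed

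\vspace{0.2cm}

\begin{theorem}[Zaidi, Piantanida and Shamai]\label{Theorem__Capacity}
The channel of Section~\ref{secII} has capacity region $\mc C$.
\end{theorem}

\vspace{0.2cm}

\begin{remark}
The bounds \eqref{Region} are those of a Gel'fand-Pinsker code with lower layer $(V,X_2)$ and upper layer $U$. Encoder~2 cannot run that code, since it must send $\dv x_2$ before it sees the state on which the choice of the lower codeword depends. It can, however, choose $\dv v$ for block $b$ together with $\dv x_2$ for block $b+1$, once block $b$ is over. This shift leaves both bounds unchanged. \qed
\end{remark}

The next lemma provides the point-to-point code. In it, $G$ is the state, $K$ and $U$ are the two layers, and $Z$ is the output.

\begin{lemma}\label{Lemma__GP}
Let $G,K,U$ be finite-valued and $Z$ discrete. Suppose that $R_c,R_1\geq0$ satisfy
\begin{subequations}\label{LemmaRates}
\begin{align}
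R_c+R_1&<H(K,U|G)-H(K,U|Z),\label{LemmaSum}\\
R_1&<H(U|K,G)-H(U|K,Z)\ \text{ or }\ R_1=0.\label{LemmaInd}
\end{align}
\end{subequations}
Let $M_c=\lceil2^{nR_c}\rceil$ and $M_1=\lceil2^{nR_1}\rceil$. There are numbers $\epsilon_n\to0$ and, for each $n$, a random codebook that determines encoders
\begin{equation*}
\dv k=f(w_c,\dv g),\qquad \dv u=f_1(w_c,w_1,\dv g)
\end{equation*}
and a decoder $d$, such that the following hold for all $(w_c,w_1)$.
\begin{itemize}
\item[(a)] For each fixed $\dv g$, the pair $(\dv k,\dv u)$ has law $P^n_{K,U|G}(\cdot|\dv g)$.
\item[(b)] Let $\dv g\sim P_G^n$ be independent of the codebook. Given $\dv g$ and the codebook, let $\dv z$ have law $P^n_{Z|G,K,U}(\cdot|\dv g,\dv k,\dv u)$. Then $\Pr\{d(\dv z)\neq(w_c,w_1,\dv k)\}\leq\epsilon_n$.
\end{itemize}
\end{lemma}

We use the lemma first and prove it afterwards.

\vspace{0.2cm}

\textbf{Proof of Achievability:}

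The pair $(0,0)$ is trivially achievable. Take any other pair in $\mc C$, with its member of $\mc P$, and multiply the pair by a factor slightly below $1$. Then $R_c+R_1<I_\Sigma$, and either $R_1<I_1$ or $R_1=0$.

Let $(X_2',Y')$ be a copy of $(X_2,Y)$, independent of all the other variables, and set
\begin{equation}\label{Substitution}
G=(X_2,S),\quad K=(V,X_2'),\quad Z=(X_2,Y,Y').
\end{equation}
Since $H(X_2')=H(X_2|S)$ and $H(X_2'|Y')=H(X_2|Y)$, the chain rule gives
\begin{align*}
H(K,U|G)&=H(U,V,X_2|S),\\
H(K,U|Z)&=H(U,V,X_2|Y),\\
H(U|K,G)&=H(U|V,X_2,S),\\
H(U|K,Z)&=H(U|V,X_2,Y).
\end{align*}
The bounds in \eqref{LemmaRates} are therefore $I_\Sigma$ and $I_1$, and Lemma~\ref{Lemma__GP} applies. We send $B$ message pairs $(w_{c,b},w_{1,b})$ in $B+1$ blocks of length $n$, with $w_{c,B+1}=w_{1,B+1}=1$.

\noindent\textbf{Codebook Generation:} For each block $b$, draw an independent codebook from Lemma~\ref{Lemma__GP}, with maps $f_b,f_{1,b},d_b$. Independently, draw a vector $\dv x_2[1]\sim P^n_{X_2}$, known to all terminals.

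\noindent\textbf{Encoding:} In block $b$, Encoder~2 sends $\dv x_2[b]$. Let $\dv s[b]$ be the state in this block, put $\dv g[b]=(\dv x_2[b],\dv s[b])$, and define
\begin{align*}
(\dv v[b],\dv x_2[b+1])&=f_b(w_{c,b},\dv g[b]),\\
\dv u[b]&=f_{1,b}(w_{c,b},w_{1,b},\dv g[b]).
\end{align*}
Encoder~2 evaluates the first line after block $b$, so it uses only the common message and past states. Encoder~1 evaluates both lines before block $b$. It sends a vector $\dv x_1[b]$ drawn from $P^n_{X_1|S,U,V,X_2}$ given $(\dv s[b],\dv u[b],\dv v[b],\dv x_2[b])$.

\noindent\textbf{Decoding:} For $b=1,\ldots,B$ in turn, the decoder applies $d_b$ to
\begin{equation*}
\dv z[b]=(\dv x_2[b],\dv y[b],\dv y[b+1]).
\end{equation*}
This gives estimates of $w_{c,b}$, $w_{1,b}$, $\dv v[b]$ and $\dv x_2[b+1]$. The last estimate is used in place of $\dv x_2[b+1]$ at the next step.

\noindent\textbf{Error Analysis:} Fix the messages. By the \emph{past} of block $b$ we mean $\dv x_2[1]$ and the codebooks, states, inputs and outputs of the earlier blocks. The past determines $\dv x_2[b]$. The state and the codebook of block $b$ are independent of the past and of each other. Since $Q_S=P_{S|X_2}$, part~(a) shows that, given the past,
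\begin{equation}\label{BlockLaw}
(\dv y[b],\dv x_2[b+1])\sim P^n_{Y|X_2}(\cdot|\dv x_2[b])\times P^n_{X_2}.
\end{equation}

We check the two hypotheses of part~(b). First, every $\dv x_2[b]$ has law $P^n_{X_2}$, so $\dv g[b]\sim P_G^n$, independently of codebook $b$. Second, given $\dv g[b]$ and codebook $b$, the vector $\dv y[b]$ is drawn from $P^n_{Y|S,U,V,X_2}$. Given all of these, $\dv y[b+1]$ is drawn from $P^n_{Y|X_2}(\cdot|\dv x_2[b+1])$, by \eqref{BlockLaw} for block $b+1$. Thus $\dv z[b]$ is drawn from $P^n_{Z|G,K,U}$.

Hence $d_b$, applied to the true $\dv z[b]$, fails with probability at most $\epsilon_n$. The decoder holds the true $\dv z[b]$ up to and including its first failure, so it errs with probability at most $B\epsilon_n$. Average over the messages, and fix the codebooks, $\dv x_2[1]$ and the random seed of Encoder~1 at values that keep this bound. The resulting code is deterministic and has rates at least $\frac{B}{B+1}(R_c,R_1)$. Let $n\to\infty$, then $B\to\infty$, and finally let the scaling factor tend to $1$. \qed

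\vspace{0.2cm}

\textbf{Proof of Lemma~\ref{Lemma__GP}:}

We sample by exponential races \cite{LE18,LA21}. Let $p$ be a law on a finite set whose points carry independent unit exponential marks $E(a)$. The \emph{winner} $a^\star$ minimizes $E(a)/p(a)$; call the minimum $\tau$. On $\{a^\star=a\}$, put $\xi_{a'}=E(a')-\tau p(a')\geq0$ for $a'\neq a$. This change of variables has Jacobian $p(a)$, and the marks sum to $\tau+\sum_{a'\neq a}\xi_{a'}$. So $(a^\star,\tau,\xi)$ has density
\begin{equation*}
p(a)\,e^{-\tau}\prod_{a'\neq a}e^{-\xi_{a'}}.
\end{equation*}
Thus $a^\star\sim p$ and $\tau$ is unit exponential. Since $E(a')\geq\xi_{a'}$, we also have, for $\theta\geq0$,
\begin{equation}\label{Losers}
\Pr\{E(a')\leq\theta\mid a^\star=a\}\leq\theta,\qquad a'\neq a.
\end{equation}

\noindent\textbf{Codebook Generation:} Draw independent unit exponential marks $E(w_c,\dv k)$ and $F(w_c,\dv k,w_1,\dv u)$ for all values of the arguments.

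\noindent\textbf{Encoding:} Let $\dv k$ be the winner for the marks $E(w_c,\cdot)$ and the law $P^n_{K|G}(\cdot|\dv g)$. Then let $\dv u$ be the winner for the marks $F(w_c,\dv k,w_1,\cdot)$ and the law $P^n_{U|K,G}(\cdot|\dv k,\dv g)$. This proves~(a).

\noindent\textbf{Decoding:} Fix a small $\delta>0$. The decoder outputs $(w_c',w_1',\dv k')$ from the first tuple $(w_c',\dv k',w_1',\dv u')$, in some fixed order, that satisfies
\begin{subequations}\label{Tests}
\begin{align}
E(w_c',\dv k')&\leq2^{-n[H(K|G)-\delta]},\label{TestE}\\
F(w_c',\dv k',w_1',\dv u')&\leq2^{-n[H(U|K,G)-\delta]},\label{TestF}\\
P^n_{K,U|Z}(\dv k',\dv u'|\dv z)&\geq2^{-n[H(K,U|Z)+\delta]},\label{TestKU}\\
P^n_{U|K,Z}(\dv u'|\dv k',\dv z)&\geq2^{-n[H(U|K,Z)+\delta]}.\label{TestU}
\end{align}
\end{subequations}
If there is no such tuple, it outputs a default value.

\noindent\textbf{Error Analysis:} By~(a), $(\dv g,\dv k,\dv u,\dv z)\sim P^n_{G,K,U,Z}$. The two winning marks equal $\tau P^n_{K|G}(\dv k|\dv g)$ and $\tau'P^n_{U|K,G}(\dv u|\dv k,\dv g)$, with $\tau$ and $\tau'$ unit exponential. By the weak law of large numbers, the true tuple satisfies \eqref{Tests} with probability tending to $1$, and this probability does not depend on the messages.

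Now condition on $(\dv g,\dv k,\dv u,\dv z)$. Given $\dv g$, prescribing the two winners imposes one condition on the array $E$ and one on the array $F$, and $\dv z$ says nothing further about either. The arrays therefore remain independent. By \eqref{Losers}, each mark other than the two winners is at most $\theta$ with probability at most $\theta$; this is immediate for marks outside the two races. There are two kinds of wrong tuples.

\begin{itemize}
\item \emph{$(w_c',\dv k')\neq(w_c,\dv k)$.} At most $M_cM_12^{n[H(K,U|Z)+\delta]}$ such tuples satisfy \eqref{TestKU}. Each satisfies both \eqref{TestE} and \eqref{TestF} with probability at most $2^{-n[H(K,U|G)-2\delta]}$.
\item \emph{$(w_c',\dv k')=(w_c,\dv k)$ and $w_1'\neq w_1$.} At most $(M_1-1)2^{n[H(U|K,Z)+\delta]}$ such tuples satisfy \eqref{TestU}. Each satisfies \eqref{TestF} with probability at most $2^{-n[H(U|K,G)-\delta]}$.
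\end{itemize}
For small $\delta$, the two union bounds tend to $0$ by \eqref{LemmaSum} and \eqref{LemmaInd}, respectively. This proves~(b). \qed

\vspace{0.2cm}

\textbf{Proof of Converse:}

Given an $(M_c,M_1,n,\epsilon)$ code, let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Let $(S,X_1,X_2,Y)$ be the symbols at time $J$, and put
\begin{equation*}
V=(J,W_c,S^{J-1},Y_{J+1}^n),\qquad U=W_1.
\end{equation*}
The input $X_2$ is a function of $(J,W_c,S^{J-1})$. It is therefore independent of $S$ and determined by $V$. As the channel is memoryless and has no feedback, $(U,V)\leftrightarrow(S,X_1,X_2)\leftrightarrow Y$ is a Markov chain. So the tuple is in $\mc P$.

For $T=W_c$ or $T=(W_c,W_1)$, we have
\begin{multline*}
H(S_i|T,S^{i-1},Y_{i+1}^n)-H(Y_i|T,S^{i-1},Y_{i+1}^n)\\
=H(S^i,Y_{i+1}^n|T)-H(S^{i-1},Y_i^n|T).
\end{multline*}
The sum over $i$ telescopes to $nH(S)-H(Y^n|T)$. Hence
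\begin{align*}
H(S|V)-H(Y|V)&=H(S)-\tfrac1nH(Y^n|W_c),\\
H(S|U,V)-H(Y|U,V)&=H(S)-\tfrac1nH(Y^n|W_c,W_1).
\end{align*}
The difference of these two lines is $I_1$. The first line also determines $I_c$, and $H(Y^n)\leq nH(Y)$. Thus
\begin{align*}
I_1&=\tfrac1nI(W_1;Y^n|W_c),\\
I_c&=H(Y)-\tfrac1nH(Y^n|W_c)\geq\tfrac1nI(W_c;Y^n).
\end{align*}
Both are nonnegative. If the code has rates at least $(R_c,R_1)$ and $\epsilon\leq\frac12$, Fano's inequality gives
\begin{equation*}
I_c\geq(1-\epsilon)R_c-h(\epsilon),\qquad I_1\geq(1-\epsilon)R_1-h(\epsilon),
\end{equation*}
where $h$ is the binary entropy function.

Let $\mc C_0$ be the set of pairs with $0\leq R_c\leq I_c$ and $0\leq R_1\leq I_1$ for some member of $\mc P$ that obeys \eqref{Alphabets}. The laws of these members form a compact set on which $I_c$ and $I_1$ are continuous, so $\mc C_0$ is closed. By Proposition~\ref{Proposition__Alphabets}, letting $\epsilon\to0$ places every achievable pair in $\mc C_0$. The capacity region therefore lies in $\mc C_0\subseteq\mc C$, which completes the proof of Theorem~\ref{Theorem__Capacity}. \qed

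\begin{remark}\label{Remark__Countable}
If $\mc Y$ is countable, achievability needs no change. For the converse, choose a finite set of outputs that has probability at least $1-\eta$ under every $(s,x_1,x_2)$. Let $\bar Y=Y$ on this set and $\bar Y=(S,X_1,X_2)$ off it. A decoder can simulate $Y$ from $\bar Y$, so the converse for $\bar Y$ applies. Replacing $\bar Y$ by $Y$ changes $I_c$ and $I_1$ by at most $H(\bar Y|Y)\leq\eta\log m$, uniformly on $\mc P$. Both are thus still continuous, $\mc C_0$ is still closed, and we let $\eta\to0$. \qed
\end{remark}

\subsection{Wyner-Ziv Binning With Forward Decoding is Optimal}\label{secIII_B}

The scheme above has no explicit bin index. To obtain one, put it in the place of $X_2'$ in \eqref{Substitution}. This gives \cite[Theorem~2]{ZPS12}, with forward instead of backward decoding.

\begin{theorem}\label{Theorem__WZ}
The region $\mc C$ is also achieved by a scheme in which Encoder~2 sends only the Wyner-Ziv bin index of a description of the previous block's state, and the blocks are decoded in their natural order.
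\end{theorem}

\textbf{Proof:} Scale the rates as before. Let $L$ be finite-valued and independent of the other variables, with $H(L)$ slightly below $I(X_2;Y)$. If $I(X_2;Y)=0$, take $L$ constant. Set
\begin{equation*}
G=(X_2,S),\quad K=(V,L),\quad Z=(X_2,Y,L).
\end{equation*}
The bounds in \eqref{LemmaRates} are now $I_\Sigma-I(X_2;Y)+H(L)$ and $I_1$, so Lemma~\ref{Lemma__GP} applies. For each $w_c$, the pairs $(\dv v,\boldsymbol\ell)$ that satisfy \eqref{TestE} form a quantization codebook, which $\boldsymbol\ell$ partitions into bins.

For each block $b\geq2$, draw in addition independent channel codewords $\dv c_b(\boldsymbol\ell)\sim P^n_{X_2}$. Encode as before, except that $(\dv v[b],\boldsymbol\ell[b])=f_b(w_{c,b},\dv g[b])$ and $\dv x_2[b+1]=\dv c_{b+1}(\boldsymbol\ell[b])$. Again $\dv g[b]\sim P_G^n$ is independent of the marks of block $b$. By part~(a), $\boldsymbol\ell[b]\sim P_L^n$. Given this index and the unused channel codewords of block $b+1$, the pair $(\dv x_2[b+1],\dv y[b+1])$ has law $P^n_{X_2,Y}$. This is Shannon's random coding ensemble for a source of entropy $H(L)<I(X_2;Y)$, so $\boldsymbol\ell[b]$ is recovered from $\dv y[b+1]$ with vanishing error probability \cite{Sh48}. For constant $L$ there is nothing to recover.

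The decoder then knows $(\dv x_2[b],\dv y[b],\boldsymbol\ell[b])$ and applies $d_b$ to it. By \eqref{TestKU}, it searches only the bin $\boldsymbol\ell[b]$, with $(\dv x_2[b],\dv y[b])$ as side information. Part~(b) and a union bound over the blocks finish the proof as before. \qed

\subsection{Unique Decoding Needs No Larger Alphabets}\label{secIII_C}

In \cite[Theorem~3]{ZPS12}, the compression indices are decoded under the added constraint $I_c\geq0$, with $|\mc V|\leq m+2$ and $|\mc U|\leq(m+2)m$. The proofs above give this characterization with the smaller alphabets \eqref{Alphabets}, and our decoders do not need the constraint.

\begin{theorem}\label{Theorem__Unique}
Both schemes recover the descriptions $\dv v[1],\ldots,\dv v[B]$ along with the messages, whatever the sign of $I_c$. Moreover, $\mc C$ is unchanged if $\mc P$ is restricted to the members that satisfy both $I_c\geq0$ and \eqref{Alphabets}.
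\end{theorem}

\textbf{Proof:} The decoder of Lemma~\ref{Lemma__GP} recovers $\dv k$, which contains $\dv v$. The restricted region lies between $\mc C_0$ and $\mc C$, and the proof of Theorem~\ref{Theorem__Capacity} shows that these two sets coincide. \qed

\end{document}
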